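\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\del}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Isospectral compactness under a Ricci curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed Riemannian $n$-manifold. Osgood--Phillips--Sarnak \cite{OPS} for $n=2$, and Li--Wu--Zhou
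\cite{LWZ} for $n=3$, showed that the manifolds isospectral to $M$ form a compact set. For $n\geq4$, Zhou \cite{Z}
proved compactness assuming a bound on the full curvature tensor. We show that for $4\le n\le7$ it is enough to
bound the Ricci tensor in $L^p$ for some $p>n/2$. This settles the isospectral compactness problem for Einstein
manifolds in these dimensions. The main step is that, in every dimension, the heat invariant $A_4$ is positive
definite modulo the Ricci tensor. We also obtain diffeomorphism finiteness in dimension eight.
\end{abstract}

\section{Introduction}
Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n$, with curvature tensor $R$, Laplace
eigenvalues $\{\lambda_i\}$ and heat kernel $H(t,x,y)$. As $t\searrow0$ one has
$H(t,x,x)\sim(4\pi t)^{-n/2}\sum a_\ell(x)t^\ell$, and hence
\begin{equation}
\Tr e^{t\Delta}=\sum_i e^{-\lambda_it}\sim(4\pi t)^{-n/2}\sum_{\ell=0}^\infty A_\ell\,t^\ell,
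\qquad A_\ell=\int_M a_\ell .
\label{eq:trace}
\end{equation}
The heat invariants $A_\ell$ depend only on the spectrum. The first three are
\[
A_0=\Vol M,\qquad A_1=\frac16\int_M\scal,\qquad
A_2=\frac1{360}\int_M\big(5\,\scal^2-2|\Ric|^2+2|R|^2\big).
\]

The isospectral compactness problem asks whether the manifolds with a given spectrum form a compact set.
We call a set of Riemannian manifolds \emph{compact} if every sequence in it has a subsequence which, after
pulling back by diffeomorphisms, converges in $\mathcal C^\infty$ to a member of the set. Such a set contains
only finitely many diffeomorphism types.

The difficulty for $n\geq4$ comes from scaling. A curved region of size $\epsilon$ contributes about
$\epsilon^{n-2\ell}$ to $A_\ell$, so a bound on $A_2$ does not keep it from shrinking to a point. Even Einstein
metrics of fixed volume and bounded diameter can degenerate in this way, as the smoothings of the conic points
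of a Kummer orbifold show. The contributions to the $A_\ell$ with $\ell>n/2$ scale with a negative power of
$\epsilon$, but without a sign they might vanish or cancel each other. Our first theorem excludes such degenerations.

\begin{theorem}
Let $4\le n\le7$, $p>n/2$ and $\Lambda\geq0$. The set of closed Riemannian $n$-manifolds which have a given
spectrum and satisfy $\|\Ric\|_{L^p}\le\Lambda$ is compact. In particular, the set of closed Einstein
$n$-manifolds with a given spectrum is compact.
\label{th:compact}
\end{theorem}

Nothing is assumed about the topology, the conformal class, the Weyl tensor, the Sobolev constant or the
injectivity radius. The missing sign is supplied by our second theorem, which has no upper restriction on
the dimension.

\begin{theorem}
For each $n\geq4$ there are constants $c,C>0$ such that every closed Riemannian $n$-manifold satisfies
\[
A_4\geq c\int_M\big(|\nabla^2R|^2+|R|^4\big)-C\int_M|\Ric|^4 .
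\]
If $\Ric=0$, then $A_4\geq\frac1{1360800}\int_M|R|^4$.
\label{th:A4}
\end{theorem}

\begin{remark}
When $n=4$ the integrand of $A_2$ is positive definite, so the spectrum already bounds $\|\Ric\|_{L^2}$.
Theorem~\ref{th:compact} says that any larger exponent gives compactness. We do not remove the Ricci
hypothesis altogether; the unrestricted problem remains open for $n\geq4$.
\end{remark}

Compactness holds without any hypothesis for surfaces \cite{OPS}. In dimension three it was proved recently by
Li, Wu and Zhou \cite{LWZ}, after conditional results of Anderson \cite{A} and Brooks, Perry and Petersen \cite{BPP}.
For $n\geq4$ the closest results we know both assume control of the whole tensor $R$. Zhou \cite{Z} assumes a
pointwise bound, and Brooks and Glezen \cite{BG} an $L^p$ bound together with a Sobolev inequality. There are also
conditional results within a conformal class in dimension four \cite{LW,X}. The coefficient $a_4$ was computed by
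Amsterdamski, Berkin and O'Connor \cite{ABO} and by Avramidi \cite{Av}; see also van de Ven \cite{V}. Its value on
Ricci-flat four-manifolds is implicit in the one-loop graviton amplitudes of \cite{BKZ}. Our formula \eqref{eq:A4}
is thus a new form of a known quantity, and we derive it from the beginning. Our contribution is the inequality
it yields and the application to compactness.

In \S2 we prove the preliminary estimates, two analytic and one algebraic. Both theorems are proved in \S3.
In \S4 we draw further consequences for Einstein metrics, including finiteness in dimension eight, and in \S5
we describe the limits of the method.

\section{Preliminaries}
We use orthonormal frames, sum over repeated indices, and take full tensor norms. Signs are fixed by
$\Delta=\nabla_a\nabla_a$, $[\nabla_a,\nabla_b]w_c=R_{abcd}w_d$ and $\Ric_{bd}=R_{abad}$. Unmarked integrals are over $M$.
A complete contraction of $\nabla^{j_1}R\otimes\dots\otimes\nabla^{j_q}R$ has \emph{degree} $q$ and \emph{weight}
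$\sum(j_i+2)$. The coefficient $a_\ell$ is a universal linear combination of contractions of weight $2\ell$.

\subsection{Heat invariants and interpolation}
Branson, Gilkey and \O rsted \cite{BGO} proved that for $\ell\geq3$,
\begin{equation}
(-1)^\ell A_\ell=c_\ell\int\Big(2|\nabla^{\ell-2}\Ric|^2+(\ell^2-\ell-1)|\nabla^{\ell-2}\scal|^2\Big)+\int E_\ell,
\label{eq:BGO}
\end{equation}
where $c_\ell>0$ and $E_\ell$ is a universal combination of contractions of weight $2\ell$ and degree at least three.
As in \cite{OPS,BPP,BG}, we use this to bound derivatives of curvature. Hamilton's interpolation inequality lets
us do so without a Sobolev constant.

\begin{lemma}
For $\ell\geq3$ and $0\le j\le\ell-2$ there are constants depending only on $n,\ell$ such that
\[
\int|\nabla^jR|^{\frac{2\ell}{j+2}}\le C\int\big(|\nabla^{\ell-2}\Ric|^2+|R|^\ell\big)
\le C'\Big(|A_\ell|+\int|R|^\ell\Big).
\]
\label{le:interp}
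\end{lemma}
\begin{proof}
Put $N_j=\|\nabla^jR\|_{L^{2\ell/(j+2)}}$. By \cite[Theorem 12.1]{H}, every tensor on a closed manifold satisfies
$\|\nabla T\|_{2r}^2\le(2r-2+n)\|\nabla^2T\|_{q}\|T\|_{q'}$ when $1/q+1/q'=1/r\le1$. Thus $N_j^2\le CN_{j-1}N_{j+1}$, and so
\begin{equation}
N_j\le CN_0^{1-j/(\ell-2)}N_{\ell-2}^{j/(\ell-2)}.
\label{eq:interp}
\end{equation}
Young's inequality gives $N_j^{2\ell/(j+2)}\le C(N_0^\ell+N_{\ell-2}^2)$.

A contraction of weight $2\ell$ and degree at least three contains at most $2\ell-6$ derivatives. After integration
by parts, no factor carries more than $\ell-2$ of them. By H\"older's inequality and \eqref{eq:interp}, its integral
is at most $\delta N_{\ell-2}^2+C_\delta N_0^\ell$ in absolute value, for any $\delta>0$. Modulo such integrals, the second
Bianchi identity gives $N_{\ell-2}^2=\int(4|\nabla^{\ell-2}\Ric|^2-|\nabla^{\ell-2}\scal|^2)$. This proves the first
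inequality, and the second then follows from \eqref{eq:BGO}.
\end{proof}

\subsection{Heat kernels at the curvature scale}
Consider the condition
\begin{equation}
|\nabla^jR|\le Q^{j+2}\quad\text{on $M$, for } 0\le j\le m.
\label{eq:Q}
\end{equation}
It says nothing about the injectivity radius, but it makes the heat expansion uniform from one side.

\begin{lemma}
Given $N$, there are $m$ and $C$, depending only on $n,N$, such that \eqref{eq:Q} implies
$|a_\ell|\le CQ^{2\ell}$ for $\ell<N$, and
\[
(4\pi t)^{n/2}H(t,x,x)\geq\sum_{\ell<N}a_\ell(x)t^\ell-C(tQ^2)^N,\qquad 0<t\le Q^{-2}.
\]
\label{le:lower}
\end{lemma}
\begin{proof}
The statement is invariant under dilation of the metric, so let $Q=1$. Then $\exp_x$ is a local diffeomorphism on
the unit ball $B\subset T_xM$. By the Jacobi equation, $\exp_x^*g$ is uniformly equivalent to the Euclidean metric
on $B$, and any prescribed number of its derivatives are bounded if $m$ is large. The usual parametrix, cut off
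inside $B$, and the maximum principle show that the Dirichlet heat kernel of $(B,\exp_x^*g)$ satisfies
\[
\Big|(4\pi t)^{n/2}H^B(t,0,0)-\sum_{\ell<N}a_\ell(x)t^\ell\Big|\le Ct^N .
\]
Now $H(t,x,\exp_xv)$ is a positive solution of the heat equation on $B$ whose initial value is at least $\delta_0$.
Hence $H(t,x,x)\geq H^B(t,0,0)$.
\end{proof}

If $\Ric\geq-\Lambda r^{-2}$, then by Bishop--Gromov volume comparison the function $f=(r-d(x,\cdot))_+$ satisfies
\begin{equation}
\|\nabla f\|_2^2\le C(n,\Lambda)\,r^{-2}\|f\|_2^2 .
\label{eq:test}
\end{equation}
A collapsed ball therefore contributes more to the heat trace than the local expansion predicts, and
Lemma~\ref{le:lower} prevents the rest of $M$ from making up the difference. A related positivity, for short
geodesic loops in the wave trace, is the main point of \cite{LWZ}.

\begin{prop}
Fix a spectrum and $\eta>0$. There are $m$, $Q_0\geq1$ and $c>0$ such that, if $M$ has this spectrum and
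satisfies \eqref{eq:Q} for some $Q\geq Q_0$, then
\[
\Vol B(x,1/Q)\geq c\,Q^{-n(1+\eta)}\qquad\text{for all }x\in M.
\]
\label{pr:vol}
\end{prop}
\begin{proof}
Choose $N$ with $\theta:=2\eta N-n(1+\eta)>0$, and take $m$ from Lemma~\ref{le:lower}. Set $t=Q^{-2-2\eta}$,
$B=B(x,\sqrt t)$ and
\[
e(y)=H(t,y,y)-(4\pi t)^{-n/2}\sum_{\ell<N}a_\ell(y)t^\ell .
\]
The lemma gives $e\geq-CQ^{-\theta}$. The integral $\int_Me$ depends only on $t$ and the spectrum, and
\eqref{eq:trace} bounds it by $Ct^{N-n/2}\le CQ^{-\theta}$. Since $\Vol M$ is fixed, $\int_Be\le CQ^{-\theta}$, whence
\[
\int_BH(t,y,y)\,dy\le CQ^{-\theta}+Ct^{-n/2}\Vol B .
\]
The left side is the trace of the positive operator $1_Be^{t\Delta}1_B$. Take $f$ as in \eqref{eq:test} with
$r=\sqrt t$, normalized in $L^2$. By Jensen's inequality this trace is at least
$\la e^{t\Delta}f,f\ra\geq\exp(-t\|\nabla f\|_2^2)\geq c(n)$. So $\Vol B\geq ct^{n/2}$ if $Q_0$ is large, and
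$B\subset B(x,1/Q)$.
\end{proof}

\subsection{Two squares of the curvature tensor}
We regard a $4$-tensor $T_{abcd}$ as an operator on $2$-tensors, with row index $ab$ and column index $cd$, and write
$T^\sharp_{abcd}=T_{acbd}$. For an algebraic curvature tensor $T$, put
\[
\kk[T]_{abcd}=\tfrac12(T_{acbd}+T_{adbc}),\qquad \rr[T]=\tfrac12T .
\]
These are self-adjoint operators on symmetric and on skew tensors respectively. The first Bianchi identity gives
$|\kk[T]|^2=\frac34|T|^2$ and
\begin{equation}
T^\sharp=\kk[T]+\rr[T],\qquad \kk[T]^\sharp=-\tfrac12\kk[T]+\tfrac32\rr[T].
\label{eq:sharp}
\end{equation}
Write $\kk=\kk[R]$, $\rr=\rr[R]$ and $\check R_{ab}=R_{acde}R_{bcde}$. Then $\kk\rr=\rr\kk=0$, and
\begin{equation}
(\kk^2)_{acbc}=\tfrac34\check R_{ab},\qquad(\rr^2)_{acbc}=\tfrac14\check R_{ab}.
\label{eq:ptrace}
\end{equation}
The standard orthogonal splittings of $\mathrm{Sym}^2(\mathrm{Sym}^2)$ and $\mathrm{Sym}^2(\bigwedge^2)$ give
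\[
\kk^2=S+\kk[U],\qquad\rr^2=F+\rr[V],
\]
where $S$ is totally symmetric, $F$ is a $4$-form, and $U,V$ are algebraic curvature tensors. Abbreviate
\[
\sigma=|S|^2,\quad\phi=|F|^2,\quad\nu=|U|^2,\quad\mu=\la U,V\ra,\quad\omega=|V|^2,\quad\rho=|\check R|^2 .
\]
Since $S^\sharp=S$ and $F^\sharp=-F$, it follows from \eqref{eq:sharp} that
\begin{equation}
\begin{gathered}
|\kk^2|^2=\sigma+\tfrac34\nu,\qquad|\rr^2|^2=\phi+\tfrac14\omega,\qquad\la\rr^2,(\kk^2)^\sharp\ra=\tfrac38\mu,\\
\la\kk^2,(\kk^2)^\sharp\ra=\sigma-\tfrac38\nu,\qquad\la\rr^2,(\rr^2)^\sharp\ra=-\phi+\tfrac18\omega .
\end{gathered}
\label{eq:table}
\end{equation}

\begin{lemma}
For every algebraic curvature tensor $R$, in any dimension,
\[
P(R):=3\nu-14\mu+7\omega-16\phi+\tfrac83\rho+\tfrac76|R|^4\ \geq\ \tfrac1{18}|R|^4 .
\]
\label{le:P}
\end{lemma}
\begin{proof}
Normalize $|R|=1$. Since $3\nu-14\mu+7\omega=7|U-V|^2-4\nu$ and $\frac76-\frac89-\frac29=\frac1{18}$, it suffices to show
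\begin{equation}
4\nu\le\tfrac89+2\rho,\qquad16\phi\le\tfrac29+\tfrac23\rho .
\label{eq:two}
\end{equation}
We use two facts. First, by \eqref{eq:sharp}, the curvature component of a tensor $T$ has squared norm
$\frac23(|T|^2-\la T,T^\sharp\ra)$ if $T\in\mathrm{Sym}^2(\mathrm{Sym}^2)$, and $\frac23(|T|^2+\la T,T^\sharp\ra)$ if
$T\in\mathrm{Sym}^2(\bigwedge^2)$. Second, if two matrices $h,h'$ are both symmetric or both skew, then
$\la h\otimes h,(h'\otimes h')^\sharp\ra=\tr(hh'hh')$, and Cauchy--Schwarz gives
\begin{equation}
|\tr(hh'hh')|\le\tr(h^2h'^2)\le(\tr h^4\,\tr h'^4)^{1/2}.
\label{eq:CS}
\end{equation}

Diagonalize $\kk=\sum\kappa_i\,h_i\otimes h_i$, with $h_i$ orthonormal symmetric matrices and
$\kappa_1^2\geq\kappa_2^2\geq\cdots$, so that $\sum\kappa_i^2=\frac34$. Let $T$ be the sum of the first two terms.
Then $\la T,T^\sharp\ra\geq0$ by \eqref{eq:CS}. As $\kk$ lies in the curvature component,
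$|T|^4=\la T,\kk\ra^2\le\frac34\cdot\frac23|T|^2$, that is, $\kappa_1^2+\kappa_2^2\le\frac12$.
If $\kappa_1^2\le\frac14$, then $\sum\kappa_i^4\le\frac3{16}$. Otherwise $z=\kappa_1^2\in[\frac14,\frac12]$, and
\[
\sum\kappa_i^4\le z^2+(\tfrac12-z)(\tfrac34-z)\le\tfrac14
\]
by convexity. Moreover $\la\kk^2,(\kk^2)^\sharp\ra\geq-|\sum\kappa_i^2h_i^2|^2=-\frac9{16}\rho$, by \eqref{eq:CS} and
\eqref{eq:ptrace}. So \eqref{eq:table} gives $\frac98\nu\le\frac14+\frac9{16}\rho$, the first half of \eqref{eq:two}.

Next diagonalize $\rr=\sum\xi_i\,f_i\otimes f_i$, with $f_i$ orthonormal skew matrices and $\sum\xi_i^2=\frac14$, and
put $\tau_i=\tr f_i^4\geq0$. Then $\xi_i^2=\la\rr,f_i\otimes f_i\ra^2\le\frac14\cdot\frac23(1+\tau_i)$, which implies
$\xi_i^2(1-4\tau_i)\le\frac16$. Applying \eqref{eq:CS} only to the off-diagonal terms, we find
$\la\rr^2,(\rr^2)^\sharp\ra\geq-\frac1{16}\rho+2\sum\xi_i^4\tau_i$. Therefore
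\[
3\phi=|\rr^2|^2-2\la\rr^2,(\rr^2)^\sharp\ra\le\tfrac18\rho+\sum\xi_i^4(1-4\tau_i)\le\tfrac18\rho+\tfrac1{24},
\]
which is the second half.
\end{proof}

\section{Proofs of main theorems}
We prove Theorem~\ref{th:A4} first. Write $\equiv$ for equality modulo universal terms containing a factor
$\nabla^j\Ric$, $j\geq0$, or integrals of such terms. In particular all traces of $R$ are $\equiv0$, and so is
its divergence.

\begin{prop}
On every closed Riemannian manifold,
\begin{equation}
A_4\equiv\frac1{75600}\int P(R).
\label{eq:A4}
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the transport equations.} Take normal coordinates $v$ centred at $x$, and let
$\zeta=-\frac14\log\det g$. The heat kernel has the expansion $(4\pi t)^{-n/2}e^{-|v|^2/4t}e^\zeta\sum u^{(\ell)}t^\ell$,
where $u^{(0)}=1$, $a_\ell(x)=u^{(\ell)}(0)$, and
\begin{gather*}
(\ell+v\cdot\del)u^{(\ell)}=e^{-\zeta}\Delta\big(e^\zeta u^{(\ell-1)}\big)=(\del_ag^{ab}\del_b+Z)u^{(\ell-1)},\\
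Z=\del_a(g^{ab}\del_b\zeta)-g^{ab}\del_a\zeta\,\del_b\zeta .
\end{gather*}
Let $f_j$ denote the homogeneous Taylor term of degree $j$ of a function $f$, and let $\EE$ be expectation for a
standard Gaussian vector $v\in T_xM$. Since $\EE\,\del_af=\EE\,v_af$ for polynomials, and $g^{ab}v_a=v_b$, we get
\[
(\ell+j)\,\EE u^{(\ell)}_j=(j+2)\,\EE u^{(\ell-1)}_{j+2}+\EE\big(Zu^{(\ell-1)}\big)_j .
\]
Now $\zeta_j\equiv0$ for $j\le3$, so $Z_0\equiv Z_1\equiv0$ and $Z_2\equiv\del_a\del_a\zeta_4$. Also $u^{(1)}_j=Z_j/(j+1)$.
Hence
\begin{gather*}
a_4\equiv\tfrac12\EE u^{(3)}_2,\qquad5\,\EE u_2^{(3)}\equiv4\,\EE u_4^{(2)}+\tfrac13(\EE Z_2)^2,\\
6\,\EE u_4^{(2)}\equiv\tfrac67\EE Z_6+\tfrac13\EE Z_2^2,\\
\EE Z_6\equiv8\,\EE\zeta_8-\EE|\del\zeta_4|^2\equiv8\,\EE\zeta_8-4\,\EE\zeta_4^2+\EE\,\zeta_4Z_2 .
\end{gather*}
Together these give
\begin{equation}
a_4\equiv\tfrac2{35}\,\EE\big(8\zeta_8-4\zeta_4^2+\zeta_4Z_2\big)+\tfrac1{45}\EE Z_2^2+\tfrac1{30}(\EE Z_2)^2 .
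\label{eq:a4}
\end{equation}

\medskip\noindent
\emph{Step 2: averaging along geodesics.} Let $K_{ab}=\kk_{abcd}v_cv_d$ be the Jacobi operator, $K(s)$ its value
along $s\mapsto\exp_x(sv)$ in a parallel frame, and $K',K''$ its derivatives at $s=0$. Define
\[
I_0=\int\EE\tr K^4,\qquad I_1=\int\EE\tr KK'^2,\qquad I_2=\int\EE\tr K''^2 .
\]
We have $\sqrt{\det g}=\det J(1)$, where $J''+KJ=0$, $J(0)=0$, $J'(0)=\mathrm{Id}$. By the classical Gel'fand--Yaglom
formula this equals the Fredholm determinant $\det(1-GK)$, where $G(s,s')=\min(s,s')(1-\max(s,s'))$ is the
Dirichlet Green function of $[0,1]$. Thus, for small $v$,
\[
\zeta=\sum_{q\geq1}\frac1{2q}\Tr(GK)^q .
\]
The term $q=1$ is $\equiv0$. As $\Tr G^2=1/90$, we obtain $\zeta_4\equiv\tr K^2/360$.

The measure $\int\EE$ on $TM$ is invariant under the geodesic flow, so primes may be integrated by parts.
The parts of degree eight in $v$ of $\tr K(s_1)K(s_2)$ and $\tr K(s_1)K(s_2)K(s_3)$ therefore average to
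\[
\tfrac1{24}(s_1-s_2)^4I_2\qquad\text{and}\qquad-\tfrac12\sum_{i<j}(s_i-s_j)^2I_1 .
\]
Order the $s_i$, and let $a,b,c,\dots$ be the lengths of the intervals into which they cut $[0,1]$. Dirichlet's
formula for integrals over a simplex gives
\[
2\int a^2b^4c^2=\frac{192}{10!},\qquad6\int a^2d^2(a+b)(c+d)(b^2+bc+c^2)=\frac{264}{10!},
\]
while $\Tr G^4=1/9450=384/10!$. Consequently
\[
\int\EE\zeta_8\equiv\frac2{10!}(I_2-22I_1+24I_0).
\]
For the other terms of \eqref{eq:a4}, note that $\tr K^2=S(v,v,v,v)$, and that $S_{abcc}\equiv\frac12\check R_{ab}$ by
\eqref{eq:ptrace}. So $Z_2\equiv\check R(v,v)/60$, and Wick's formula yields
\begin{gather*}
360^2\,\EE\zeta_4^2\equiv24\sigma+18\rho+\tfrac94|R|^4,\qquad21600\,\EE\,\zeta_4Z_2\equiv6\rho+\tfrac32|R|^4,\\
3600\,\EE Z_2^2\equiv2\rho+|R|^4,\qquad60\,\EE Z_2\equiv|R|^2 .
\end{gather*}
Substituting in \eqref{eq:a4}, we arrive at
\begin{equation}
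3969000\,A_4\equiv I_2-22I_1+24I_0+\int\big(-168\sigma-14\rho+\tfrac{245}4|R|^4\big).
\label{eq:reduced}
\end{equation}

\medskip\noindent
\emph{Step 3: the integral $I_0$.} Wick pairings within a single factor $K$ are $\equiv0$, which leaves sixty.
Twelve of them join the factors in two couples. The couplings $(12)(34)$ and $(14)(23)$ each contribute
$\frac94\rho$, and $(13)(24)$ contributes $4\la\kk^2,(\kk^2)^\sharp\ra$. The others join the factors in one of three
cycles, each in sixteen ways. Put $B^\pm=\frac14(\kk^2\pm9\rr^2)$, so that $B^+=(\kk^\sharp)^2$ and
$B^+_{aibj}=B^-_{iabj}$. The cycle $(1234)$ gives $|B^+|^2$, and each of the other two gives
$B^+_{aibj}B^+_{biaj}=\la B^-,(B^-)^\sharp\ra$. By \eqref{eq:table},
\begin{equation}
\begin{split}
I_0&\equiv\int\Big(\tfrac92\rho+4\la\kk^2,(\kk^2)^\sharp\ra+16|B^+|^2+32\la B^-,(B^-)^\sharp\ra\Big)\\
&=\int\Big(7\sigma-\tfrac32\nu-\tfrac{27}2\mu+\tfrac{81}2\omega-81\phi+\tfrac92\rho\Big).
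\end{split}
\label{eq:I0}
\end{equation}

\medskip\noindent
\emph{Step 4: three cubic integrals.} Write $\nabla_c\kk_{aide}=D_{aicde}+Y_{aicde}$, where $D$ is the
symmetrization in $c,d,e$. Then $K'_{ab}=D_{abcde}v_cv_dv_e$, and all traces of $D$ are $\equiv0$.
The Bianchi identities give
\begin{equation}
\begin{aligned}
D_{acide}&=-\tfrac13D_{aicde}+\tfrac23Y_{aicde}+\tfrac23(\nabla_e\rr_{aicd}+\nabla_d\rr_{aice}),\\
D_{deaic}&=\tfrac13D_{aicde}+\tfrac43Y_{aicde},\\
\nabla_aR_{icde}&=Y_{aidce}-Y_{aiecd}-\nabla_c\rr_{aide}.
\end{aligned}
\label{eq:bianchi}
\end{equation}
To check these, replace $\nabla_eR_{abcd}$ by the polynomial $(a-b)(c-d)$ in five commuting variables $a,\dots,e$.
This is legitimate because these polynomials obey the curvature symmetries and both Bianchi identities, and span a
space of dimension five, as do the index permutations of $\nabla R$. Then $\nabla_c\kk_{aide}$ becomes
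$ai+de-\frac12(a+i)(d+e)$ and $D_{aicde}$ becomes $ai+\frac13(cd+ce+de)-\frac13(a+i)(c+d+e)$, and
\eqref{eq:bianchi} follows by expanding.

For a $5$-tensor $T$ let $\Gamma(T)_{aibj}=T_{aicde}T_{bjcde}$, and set
\[
\alpha=\int\la\kk,\Gamma(D)\ra,\qquad\beta=\int\la\kk,\Gamma(Y)\ra,\qquad\gamma=\int\tr(\rr\,\nabla_c\rr\,\nabla_c\rr).
\]
Let $\Gamma_1,\Gamma_2,\Gamma_3$ be the values of $\Gamma$ on the three lines of \eqref{eq:bianchi}, each regarded as a
tensor in $a,i,c,d,e$. The tensors $D$ and $Y$ are orthogonal in their last three indices. The cyclic sums of
$Y_{aicde}$ and of $\nabla_c\rr_{aide}$ over $c,d,e$ vanish, so
\[
Y_{aidce}Y_{bjecd}=-\tfrac12\Gamma(Y)_{aibj},\qquad
\nabla_e\rr_{aicd}\nabla_d\rr_{bjce}=\tfrac12\nabla_e\rr_{aicd}\nabla_e\rr_{bjcd}.
\]
Pairing with $\kk$ selects the parts symmetric in $a,i$, and pairing with $\rr$ the skew parts. Hence
\begin{equation}
\begin{array}{c|ccc}
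&\Gamma_1&\Gamma_2&\Gamma_3\\ \hline
\int\la\kk,\cdot\ra&(\alpha+4\beta)/9&(\alpha+16\beta)/9&3\beta\\[2pt]
\int\la\rr,\cdot\ra&4\gamma/3&0&\gamma
\end{array}
\label{eq:Gamma}
\end{equation}
The last line of \eqref{eq:bianchi} also gives $|\nabla R|^2=3|Y|^2+\frac14|\nabla R|^2$, so that
$|D|^2=|\nabla\kk|^2-|Y|^2=\frac12|\nabla R|^2$. The same algebra gives $|\nabla D|^2=\frac12|\nabla^2R|^2$.

We now express $\alpha,\beta,\gamma$ as quartic integrals. By \cite[Lemma 7.2]{H},
\[
\Delta R_{abcd}\equiv-2(B_{abcd}-B_{abdc}+B_{acbd}-B_{adbc}),
\]
where $B_{abcd}=R_{aebf}R_{cedf}=(\kk^2+\rr^2)_{abcd}$. In view of \eqref{eq:sharp} this reads
\begin{equation}
\Delta R\equiv-3(U+V).
\label{eq:lap}
\end{equation}
Integrating by parts, $\alpha+\beta=\int\tr(\kk\nabla_c\kk\nabla_c\kk)=-\frac12\int\la\kk^2,\Delta\kk\ra$, and likewise
$\gamma=-\frac12\int\la\rr^2,\Delta\rr\ra$. Thus
\begin{equation}
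\alpha+\beta\equiv\tfrac98\int(\nu+\mu),\qquad\gamma\equiv\tfrac38\int(\mu+\omega),
\label{eq:ab}
\end{equation}
and in particular $\|\Delta R\|_2^2\equiv8\alpha+8\beta+24\gamma$. For a third relation, use \eqref{eq:Gamma} and
$\dv R\equiv0$ to write
\begin{equation}
\begin{split}
3\beta+\gamma&=\int R_{abij}\nabla_aR_{icde}\nabla_bR_{jcde}\\
&\equiv-\tfrac12\int R_{abij}R_{icde}[\nabla_a,\nabla_b]R_{jcde}=\tfrac18\big\|[\nabla,\nabla]R\big\|_2^2 .
\end{split}
\label{eq:comm}
\end{equation}
In the middle integral, the actions of the commutator on $j$, on $c$, and on the pair $d,e$ contribute
$\frac12\rho$, $-8\la\rr^2,(\rr^2)^\sharp\ra$ and $-4\la\rr^2,(\kk^2+\rr^2)^\sharp\ra$ respectively. So
\begin{equation}
3\beta+\gamma\equiv\int\big(\tfrac12\rho+12\phi-\tfrac32\mu-\tfrac32\omega\big).
\label{eq:third}
\end{equation}

\medskip\noindent
\emph{Step 5: the integrals $I_1$ and $I_2$.} The $36$ surviving pairings in $I_1$ are all equal, so
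\begin{equation}
I_1\equiv36\int\kk_{abij}D_{acide}D_{bcjde}=36\int\la\kk^\sharp,\Gamma_1\ra=-2\alpha-8\beta+72\gamma .
\label{eq:I1}
\end{equation}
Next, $K''_{ab}=\nabla_iD_{abcde}v_iv_cv_dv_e$. Put $(\dv D)_{abde}=\nabla_iD_{abide}$. Wick's formula and an
integration by parts give
\begin{equation}
\begin{split}
I_2&\equiv6\|\nabla D\|_2^2+18\|\dv D\|_2^2+18\int\nabla_iD_{abjde}\nabla_jD_{abide}\\
&=3\|\nabla^2R\|_2^2+36\|\dv D\|_2^2-18\int D_{abjde}[\nabla_i,\nabla_j]D_{abide}.
\end{split}
\label{eq:I2a}
\end{equation}
We treat these three terms in turn.

Let $\Omega_{ab}$ denote the algebraic action of $[\nabla_a,\nabla_b]$ on $4$-tensors. Then
\[
\|\nabla^2R\|_2^2-\tfrac12\|\Omega R\|_2^2=\int\la\nabla_a\nabla_bR,\nabla_b\nabla_aR\ra
\equiv\|\Delta R\|_2^2-\int\la\nabla_bR,\Omega_{ab}\nabla_aR\ra .
\]
Since $\nabla_a\Omega_{ab}\equiv0$, the right side is $\equiv\|\Delta R\|_2^2+\frac12\|\Omega R\|_2^2$. By \eqref{eq:comm},
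\[
\|\nabla^2R\|_2^2\equiv\|\Delta R\|_2^2+8(3\beta+\gamma).
\]

For the second term, $3\dv D-\Delta\kk$ is twice the symmetrization in $d,e$ of
\[
\nabla_i\nabla_d\kk_{abie}\equiv R_{idaf}\kk_{fbie}+R_{idbf}\kk_{afie}+R_{idef}\kk_{abif}.
\]
The first summand is $-(R^\sharp\kk^\sharp)_{daeb}=\frac12(\kk^2-3\rr^2)^\sharp_{deab}$, whose symmetrization is
$\frac12S-\frac14\kk[U]-\frac34\kk[V]$. The second summand gives the same, and the third gives
$-\kk^2=-S-\kk[U]$. The total is $-\frac32\kk[U+V]\equiv\frac12\Delta\kk$, by \eqref{eq:lap}. Hence
$\dv D\equiv\frac23\Delta\kk$, and $36\|\dv D\|_2^2\equiv12\|\Delta R\|_2^2$.

In the last integrand of \eqref{eq:I2a}, the action of the commutator on $i$ is $\equiv0$. Its action on each of
$a,b$ gives $-\la R^\sharp,\Gamma_1\ra$, and on each of $d,e$ gives $-\la R^\sharp,\Gamma_2\ra$. By \eqref{eq:Gamma}, the
third term is therefore $\equiv8\alpha+80\beta+48\gamma$. Altogether,
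\[
I_2\equiv15\|\Delta R\|_2^2+24(3\beta+\gamma)+8\alpha+80\beta+48\gamma\equiv128\alpha+272\beta+432\gamma .
\]
Combining this with \eqref{eq:I1}, \eqref{eq:ab} and \eqref{eq:third},
\begin{align*}
I_2-22I_1&\equiv172(\alpha+\beta)+92(3\beta+\gamma)-1244\gamma\\
&\equiv\int\big(\tfrac{387}2\nu-411\mu-\tfrac{1209}2\omega+1104\phi+46\rho\big).
\end{align*}
When this and \eqref{eq:I0} are inserted in \eqref{eq:reduced}, $\sigma$ cancels and
\[
3969000\,A_4\equiv\int\big(\tfrac{315}2\nu-735\mu+\tfrac{735}2\omega-840\phi+140\rho+\tfrac{245}4|R|^4\big).
\]
The integrand is $\frac{105}2P(R)$, which proves \eqref{eq:A4}.
\end{proof}

\begin{remark}
Here is an independent check of the constants, which is not needed in the proofs. Take the Ricci-flat cone over
$\Sigma=S^3\times S^4$, the factors having curvatures $3$ and $2$. At radius one its sectional curvatures on the two
factors and on mixed planes are $2,1,-1$, and one finds $P(R)/75600=29280/75600=122/315$. Divergences of weight eight
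vanish on this cone, so this number should be $a_4$. Separation of variables, as in \cite{Ch}, identifies $a_4$ with the
coefficient of $t^4$ in $e^{-9t}\sum a_\ell^\Sigma t^\ell$, which is indeed $122/315$.
\end{remark}

\noindent{\em Proof of Theorem \ref{th:A4}:}
The Ricci-flat case is immediate from \eqref{eq:A4} and Lemma~\ref{le:P}. In general, set
$X=\int(|\nabla^2R|^2+|R|^4)$. The two sides of \eqref{eq:A4} differ by integrals of contractions of weight eight with a
factor $\nabla^j\Ric$. Those of degree one are integrals of divergences and vanish. In the others we may integrate
by parts until $j=0$.

The terms of degree at least three are then bounded by
\begin{equation}
C\|\Ric\|_4\big(\|\nabla^2R\|_2\|R\|_4+\|\nabla R\|_{8/3}^2+\|R\|_4^3\big)\le C\|\Ric\|_4X^{3/4},
\label{eq:err}
\end{equation}
by \eqref{eq:interp}. A term of degree two pairs $\Ric$ with a $2$-tensor contracted from $\nabla^4R$. Up to the order of
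the derivatives, the Bianchi identities turn this $2$-tensor into a combination of $\Delta^2\Ric$,
$\nabla^2\Delta\scal$ and $(\Delta^2\scal)g$. Commuting derivatives produces terms of higher degree which retain a
Ricci factor, and so obey \eqref{eq:err}. Therefore
\[
A_4=b_1\|\nabla^2\Ric\|_2^2+b_2\|\nabla^2\scal\|_2^2+\frac1{75600}\int P(R)+O\big(\|\Ric\|_4X^{3/4}\big)
\]
for some constants $b_1,b_2$. Compare this with \eqref{eq:BGO}, to second order, for a transverse traceless and then
a conformal perturbation of a flat torus. This gives $b_1=2c_4>0$ and $b_2=11c_4>0$. Lemma~\ref{le:P} and the first
inequality of Lemma~\ref{le:interp} now show that $A_4\geq cX-C\|\Ric\|_4X^{3/4}$. Young's inequality finishes
the proof. \hfill$\Box$

\medskip

\noindent{\em Proof of Theorem \ref{th:compact}:}
The volume is fixed and $n/2<4$, so by H\"older's inequality we may assume $p\le4$. Choose $\eta>0$ with
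$n(1+\eta)<2p$. Let $m$ and $Q_0$ be as in Proposition~\ref{pr:vol}, noting that $m$ may be increased at will.
Fix $\ell\geq4$ with $\ell\geq m+3$ and $2\ell>n(m+3)$. The constants below depend only on these choices, on $\Lambda$
and on the spectrum.

For $M$ in our set, let $Q$ be the least number $\geq Q_0$ for which \eqref{eq:Q} holds. We shall bound $Q$.
Since $\int|\Ric|^4\le CQ^{8-2p}$, Theorem~\ref{th:A4} gives $\int|R|^4\le CQ^{8-2p}$, and hence
$\int|R|^\ell\le CQ^{2\ell-2p}$. By Lemma~\ref{le:interp},
\begin{equation}
\sum_{j=0}^{m+1}\int|\nabla^jR|^{\frac{2\ell}{j+2}}\le CQ^{2\ell-2p}.
\label{eq:upper}
\end{equation}

Suppose $Q>Q_0$. Then for some $j\le m$ the Lipschitz function $f=Q^{-j-2}|\nabla^jR|$ equals $1$ at some point $x$.
Let $B_i=B(x,2^{-i}/Q)$, write $(\cdot)_{B_i}$ for the mean over $B_i$, and put $q=2\ell/(j+3)>n$. Because
$\Ric\geq-(n-1)Q^2$, volume comparison gives $\Vol B_{i+1}\geq c\Vol B_i$ and $\Vol B_i\geq c\,2^{-in}\Vol B_0$.
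Buser's Poincar\'e inequality \cite{Bu} gives $(|f-(f)_{B_i}|)_{B_i}\le C2^{-i}Q^{-1}(|\nabla f|)_{B_i}$. All of these
constants depend only on $n$. Summing over $i$ and using H\"older's inequality,
\[
1=f(x)\le(f)_{B_0}+C\sum_{i\geq0}2^{-i(1-n/q)}\big(|Q^{-1}\nabla f|^q\big)_{B_0}^{1/q}.
\]
Since $|Q^{-1}\nabla f|\le Q^{-j-3}|\nabla^{j+1}R|$, this and Proposition~\ref{pr:vol} imply
\[
\int_{B_0}\Big(|\nabla^jR|^{\frac{2\ell}{j+2}}+|\nabla^{j+1}R|^{\frac{2\ell}{j+3}}\Big)
\geq cQ^{2\ell}\Vol B_0\geq cQ^{2\ell-n(1+\eta)}.
\]
Comparison with \eqref{eq:upper} gives $Q^{2p-n(1+\eta)}\le C$. So $Q$ is bounded.

As $m$ is arbitrary, each $\nabla^jR$ is bounded uniformly on our set. Proposition~\ref{pr:vol} bounds the volumes
of unit balls from below. This bounds the injectivity radius from below \cite{CGT} and, the total volume being fixed,
the diameter from above. By the Cheeger--Gromov compactness theorem, every sequence has a subsequence converging
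smoothly modulo diffeomorphisms. The eigenvalues and $\|\Ric\|_{L^p}$ pass to the limit.

Finally, an Einstein metric has $\Ric=\frac{6A_1}{nA_0}\,g$, so the spectrum determines $\|\Ric\|_{L^p}$. A smooth
limit of Einstein metrics is Einstein, and the last assertion follows. \hfill$\Box$

\section{Einstein metrics and dimension eight}
Theorem~\ref{th:compact} applies to Ricci-flat K3 surfaces, Calabi--Yau threefolds, manifolds with holonomy $G_2$, and
Sasaki--Einstein manifolds of dimensions five and seven. In each of these classes the spectrum allows only finitely
many diffeomorphism types. If forms are used as well, nothing need be assumed about the competing metrics.

\begin{cor}
Let $M$ be a closed Einstein manifold of dimension $4\le n\le7$. The set of all closed Riemannian manifolds whose Hodge
Laplacians on $0$-, $1$- and $2$-forms have the same spectra as those of $M$ is compact.
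\end{cor}
\begin{proof}
Patodi \cite{P} proved that these three spectra determine whether a metric is Einstein. So our set is a closed
subset of the compact set of Theorem~\ref{th:compact}.
\end{proof}

In dimension eight $\int|R|^4$ is scale invariant, so the argument of \S3 no longer bounds $Q$. The topology is
still controlled.

\begin{cor}
The closed Riemannian $8$-manifolds with a given spectrum and $|\Ric|\le\Lambda$ fall into finitely many diffeomorphism
types. In particular, so do the closed Einstein $8$-manifolds with a given spectrum.
\end{cor}
\begin{proof}
We bound the diameter by Cheng's argument \cite{Cg}, as in \cite{BPP}. If it is at least $2j$, there are $j+1$ disjoint
unit balls, and \eqref{eq:test} produces $j+1$ eigenvalues not exceeding $C(\Lambda)$. This bounds $j$ in terms of
$\Lambda$ and the spectrum. The volume is fixed, and Theorem~\ref{th:A4} bounds $\int|R|^4$. By Anderson and Cheeger
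\cite{AC}, upper bounds on $|\Ric|$, the diameter and $\int|R|^{n/2}$, together with a positive lower bound on the volume,
allow only finitely many diffeomorphism types.
\end{proof}

\section{Higher dimensions and further questions}
In every dimension, Theorem~\ref{th:A4} bounds $\int(|\nabla^2R|^2+|R|^4)$ on isospectral sets of Einstein manifolds.
We do not know whether these sets are compact when $n\geq8$. The restriction $n\le7$ enters only through the
exponent $4$. An inequality $\int|R|^\ell\le C(|A_\ell|+\int|\Ric|^\ell)$ for a larger $\ell$ would extend
Theorem~\ref{th:compact} to $n<2\ell$ with the same proof, but we have not established one.

The Ricci term in Theorem~\ref{th:A4} cannot be dropped in general. The local heat series of the unit sphere $S^3$ and
of a closed hyperbolic $3$-manifold are $e^t$ and $e^{-t}$. Their product is therefore a curved $6$-manifold with
$A_\ell=0$ for every $\ell\geq1$.

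\end{document}
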